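\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The size of Heath-Brown's special sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $k$ distinct positive integers satisfy $\gcd(x,y)=|x-y|$ for every pair, then the largest is at least $2^{k^2/\pi^2-1}$. This raises the lower bound for such sets from $\exp(ck\log k)$ to $\exp(ck^2)$, against Heath-Brown's upper bound $\exp(Ck^3\log k)$. We extend both bounds to the cliques of every multiplicatively recurrent M\"obius set.
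\end{abstract}

\maketitle

\section{Introduction}

Many results on consecutive integers rest on a single combinatorial device. Answering a question of Erd\H{o}s and Mirsky, Heath-Brown \cite{HB84} proved that $n$ and $n+1$ have the same number of divisors infinitely often. For this purpose he constructed sets of the following kind.

\begin{definition}[Special set]
A finite set $S\subseteq\N$ is called \textit{special} if
\[
\gcd(x,y)=|x-y|
\]
for all distinct $x,y\in S$.\footnote{Equivalently, the difference of any two elements divides both. An example is $\{6,8,9,12\}$.} We write $N(k)$ for the least $N$ such that $\{1,\ldots,N\}$ contains a special set with $k$ elements.
\end{definition}

Any two elements of a special set become consecutive after division by their greatest common divisor. The pigeonhole principle, applied inside the set, therefore yields information about some pair $n,n+1$. Hildebrand \cite{Hil91} used such sets to find consecutive power residues, and Balog, Erd\H{o}s, and Tenenbaum \cite{BET90} used them to study consecutive divisors. The quantitative strength of these arguments depends on how fast $N(k)$ grows.

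In 1987, Heath-Brown \cite{HB87} proved that $\log N(k)\ll k^3\log k$. In the other direction, at most $p-1$ elements of a special set can share a $p$-adic valuation, and summing over the primes $p\leq k/2$ gives $\log N(k)\gg k\log k$. We know of no better lower bound in the literature. It leaves open whether $\{1,\ldots,N\}$ contains special sets with $(\log N)^{1-o(1)}$ elements. Our main result shows that it does not.

\begin{theorem}\label{thm:main}
For every integer $k\geq2$, we have
\[
N(k)\geq 2^{k^2/\pi^2-1}.
\]
In particular, a special subset of $\{1,\ldots,N\}$ has at most $\pi\sqrt{\log(2N)/\log 2}$ elements.
\end{theorem}

\noindent\textit{Remark.} We do not determine the order of $\log N(k)$, which now lies between $k^2$ and $k^3\log k$. Numerical data for $k\leq9$ can be found in \cite{OEIS}.

\medskip
Special sets are the simplest instance of a structure that arises in multiplicative recurrence. For $a\in\N$ and distinct $b,d\in\Z$, let $R_{a,b,d}$ be the set of positive values of $(an+b)/(an+d)$ with $n\in\N$.

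\begin{definition}[M\"obius clique]
A finite set $S\subseteq\N$ is called an \textit{$(a,b,d)$-clique} if $x/y$ or $y/x$ lies in $R_{a,b,d}$ for all distinct $x,y\in S$. We write $N_{a,b,d}(k)$ for the least $N$ such that $\{1,\ldots,N\}$ contains an $(a,b,d)$-clique with $k$ elements, if there is one.
\end{definition}

Thus $N(k)=N_{1,1,0}(k)$. After work of Donoso, Le, Moreira, and Sun \cite{DLMS23} and of Charamaras, Mountakis, and Tsinas \cite{CMT24}, Leung and T\'afula \cite{LT24} proved that $R_{a,b,d}$ is a set of multiplicative recurrence exactly when $a\mid\operatorname{lcm}(b,d)$, and that cliques of every size exist in this case. Their construction bounds $N_{a,b,d}(k)$ by a tower of exponentials of height $O(k)$. We show that the bounds for special sets hold throughout this family.

\begin{theorem}\label{thm:mobius}
Let $a\in\N$ and let $b,d\in\Z$ be distinct, with $a\mid\operatorname{lcm}(b,d)$. Then for every integer $k\geq2$, we have
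\[
k^2\ll_{a,b,d}\log N_{a,b,d}(k)\ll_{a,b,d}k^3\log k.
\]
\end{theorem}

The lower bound is explicit (see Proposition \ref{prop:lower}). For example, a set of $k$ integers whose ratios all have the form $(6n+3)/(6n+2)$, up to inversion, contains an element of size at least $\frac12\cdot6^{k^2/\pi^2}$.

Klurman and Mangerel \cite{KM18} proved that $\liminf_{n\to\infty}|f(n+1)-f(n)|=0$ for every completely multiplicative $f:\N\to\mathbb S^1$. This was extended to other linear forms in \cite{CMT24}, and to several functions in \cite{LT24}. The upper bound in Theorem \ref{thm:mobius} supplies a rate, which for the pair $n+1,n$ already follows from \cite{HB87}.

\begin{corollary}\label{cor:rate}
Let $a,b,d$ be as in Theorem \ref{thm:mobius}, let $r\in\N$, and let $N$ be sufficiently large in terms of $a,b,d,r$. For any completely multiplicative $f_1,\ldots,f_r:\N\to\mathbb S^1$, there is a positive integer $n\leq N$ with $an+b,\,an+d>0$ and
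\[
\max_{1\leq j\leq r}|f_j(an+b)-f_j(an+d)|\ll_{a,b,d,r}\left(\frac{\log\log N}{\log N}\right)^{1/(3r)}.
\]
\end{corollary}

Our lower bounds come from the matrix $(\log\gcd(x,y))_{x,y\in S}$. It is a sum of positive semidefinite matrices, one for each prime. The bound $k\log k$ amounts to estimating its trace, whereas we test it on a single vector with coordinate sum zero. For a special set, the entries off the diagonal are $\log|x-y|$, so the positivity of logarithmic energy bounds the resulting Rayleigh quotient by $\log(2\max S)$. On the other hand, the $2$-adic valuations of the elements are distinct, and the prime $2$ alone contributes $\gg k^2$ for a suitable vector. The idea of balancing energies at different places is familiar from the theory of heights, as in Favre and Rivera-Letelier \cite{FRL06} and Fili and Petsche \cite{FP15}.

\medskip
\noindent\textit{Notation.} The letter $p$ always denotes a prime. We write $v_p$ for the $p$-adic valuation and $\Lambda$ for the von Mangoldt function. Implied constants are absolute unless a subscript indicates otherwise. We adopt the convention $\operatorname{lcm}(b,0)=0$.

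\section{Proof of Theorem \ref{thm:main}}

In this section, we prove a more general inequality, which will also serve for M\"obius cliques. Let $x_1,\ldots,x_k$ be distinct positive integers, not necessarily listed in increasing order, and let $1\leq\ell<k$. We say that a prime power $q$ \textit{splits the list at $\ell$} if the set $\{i:q\mid x_i\}$ is either $\{1,\ldots,\ell\}$ or $\{\ell+1,\ldots,k\}$. A given $q$ splits the list at no more than one position. Put
\[
W_\ell:=\sum_{q\text{ splits the list at }\ell}\Lambda(q).
\]

\begin{theorem}\label{thm:energy}
Let $k\geq2$, $K\geq1$ and $w>0$. Let $x_1,\ldots,x_k$ be distinct positive integers such that
\[
|x_i-x_j|\leq K\gcd(x_i,x_j)\quad(i\neq j)\qquad\text{and}\qquad W_\ell\geq w\quad(1\leq\ell<k).
\]
Then
\[
\max_{i\neq j}\,\log\frac{2x_i}{|x_i-x_j|}\geq\frac{wk^2}{\pi^2}-(k-1)\log K.
\]
\end{theorem}

We begin with two lemmas, one for the real place and one for the primes. The first uses the following classical fact \cite[Lemma I.1.8]{ST97}. If $\nu$ is the difference of two compactly supported finite positive measures on $\mathbb C$ that have equal mass and finite logarithmic energy, then
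\begin{equation}\label{eq:potential}
\iint\log|z-z'|\,d\nu(z)\,d\nu(z')\leq0.
\end{equation}

\begin{lemma}\label{lem:real}
Let $x_1,\ldots,x_k$ be distinct real numbers, with $k\geq2$, and put $\delta_i:=\min_{j\neq i}|x_i-x_j|$. For any real numbers $c_1,\ldots,c_k$ with sum zero, we have
\[
\sum_{i\neq j}c_ic_j\log|x_i-x_j|\leq\sum_{i=1}^kc_i^2\log\frac2{\delta_i}.
\]
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the uniform probability measure on the circle in $\mathbb C$ with center $x_i$ and radius $\delta_i/2$. By Jensen's formula,
\begin{equation}\label{eq:jensen}
\int\log|z-z'|\,d\sigma_i(z')=\log\max\{|z-x_i|,\delta_i/2\}\qquad(z\in\mathbb C).
\end{equation}
For $i\neq j$ we have $\delta_i/2+\delta_j/2\leq|x_i-x_j|$, so the discs bounded by these circles have disjoint interiors. Using \eqref{eq:jensen} once when $i=j$ and twice when $i\neq j$, we find that
\[
\iint\log|z-z'|\,d\sigma_i(z')\,d\sigma_j(z)=
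\begin{cases}
\log(\delta_i/2)&\text{if }i=j,\\
\log|x_i-x_j|&\text{if }i\neq j.
\end{cases}
\]
The lemma is now \eqref{eq:potential} with $\nu=\sum_ic_i\sigma_i$.
\end{proof}

\begin{lemma}\label{lem:primes}
Let $x_1,\ldots,x_k$ be distinct positive integers, with $k\geq2$, and suppose that $W_\ell\geq w>0$ for $1\leq\ell<k$. Then there are real numbers $c_1,\ldots,c_k$ with $\sum_ic_i=0$ and $\sum_ic_i^2=1$ such that
\[
\sum_{1\leq i,j\leq k}c_ic_j\log\gcd(x_i,x_j)\geq\frac{wk^2}{\pi^2}.
\]
\end{lemma}

\begin{proof}
Put $s_\ell:=\gamma\sin(\pi\ell/k)$ for $0\leq\ell\leq k$, and $c_i:=s_i-s_{i-1}$ for $1\leq i\leq k$, where $\gamma>0$ is chosen so that $\sum_ic_i^2=1$. Since $s_0=s_k=0$, we have $\sum_ic_i=0$ and
\begin{equation}\label{eq:partial}
\sum_{i\leq\ell}c_i=s_\ell,\qquad\sum_{i>\ell}c_i=-s_\ell.
\end{equation}
Summation by parts gives
\begin{equation}\label{eq:wirtinger}
1=\sum_{\ell=1}^{k-1}s_\ell(2s_\ell-s_{\ell-1}-s_{\ell+1})
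=\Big(2-2\cos\frac\pi k\Big)\sum_{\ell=1}^{k-1}s_\ell^2
\leq\frac{\pi^2}{k^2}\sum_{\ell=1}^{k-1}s_\ell^2.
\end{equation}
By the identity $\log n=\sum_{q\mid n}\Lambda(q)$, we have
\[
\sum_{1\leq i,j\leq k}c_ic_j\log\gcd(x_i,x_j)=\sum_q\Lambda(q)\Big(\sum_{i\,:\,q\mid x_i}c_i\Big)^2.
\]
Every term on the right is non-negative, so we may keep only the prime powers that split the list. By \eqref{eq:partial}, they contribute $\sum_{\ell=1}^{k-1}W_\ell s_\ell^2$, which is at least $wk^2/\pi^2$ by \eqref{eq:wirtinger}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Take $c_1,\ldots,c_k$ from Lemma \ref{lem:primes}. For $i\neq j$, write
\[
\log\gcd(x_i,x_j)=\log|x_i-x_j|-\eta_{ij},
\]
so that $0\leq\eta_{ij}\leq\log K$. By the Cauchy--Schwarz inequality,
\[
\sum_{i\neq j}|c_ic_j|=\Big(\sum_i|c_i|\Big)^2-1\leq k-1.
\]
Lemmas \ref{lem:primes} and \ref{lem:real} therefore give
\begin{align*}
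\frac{wk^2}{\pi^2}
&\leq\sum_ic_i^2\log x_i+\sum_{i\neq j}c_ic_j\log|x_i-x_j|-\sum_{i\neq j}c_ic_j\eta_{ij}\\
&\leq\sum_ic_i^2\log\frac{2x_i}{\delta_i}+(k-1)\log K.
\end{align*}
Since the weights $c_i^2$ add up to $1$, the last sum is at most $\max_i\log(2x_i/\delta_i)$. This proves the theorem.
\end{proof}

It remains to list a special set so that it is split at every position.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ be a special set with $k$ elements. If two of its elements $x\neq y$ had the same $2$-adic valuation, then $v_2(x-y)$ would exceed $v_2(\gcd(x,y))$, which is impossible. We may therefore list $S$ so that
\[
v_2(x_1)<v_2(x_2)<\cdots<v_2(x_k).
\]
For $1\leq\ell<k$, the prime power $2^{v_2(x_{\ell+1})}$ splits this list at $\ell$. Theorem \ref{thm:energy}, with $K=1$ and $w=\log2$, yields indices $i\neq j$ such that
\[
2x_i\geq\frac{2x_i}{|x_i-x_j|}\geq2^{k^2/\pi^2},
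\]
as required.
\end{proof}

\section{Proof of Theorem \ref{thm:mobius}: Lower bound}\label{sec:lower}

In this section, we apply Theorem \ref{thm:energy} to M\"obius cliques. Dividing $a,b,d$ by their greatest common divisor, or interchanging $b$ and $d$, changes neither the cliques nor the hypothesis $a\mid\operatorname{lcm}(b,d)$. For the rest of the paper, we may thus assume that
\begin{equation}\label{eq:normal}
\gcd(a,b,d)=1,\qquad a\mid bd,\qquad\Delta:=b-d\geq1.
\end{equation}
Each prime factor of $a$ then divides exactly one of $b$ and $d$. Hence there is a factorization $a=a_1a_2$ into coprime positive integers such that
\begin{equation}\label{eq:factor}
a_1\mid d,\qquad a_2\mid b,\qquad\gcd(a_1,b)=\gcd(a_2,d)=1.
\end{equation}
As $N_{a,b,d}(k)\geq2$ for all $k\geq2$, it is enough to prove the following explicit bounds.

\begin{proposition}\label{prop:lower}
Assume \eqref{eq:normal}, and let $S$ be an $(a,b,d)$-clique with $k\geq2$ elements.
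\begin{enumerate}
\item[\textnormal{(i)}] If $a\geq2$, then $\max S\geq\frac12\,a^{k^2/\pi^2}\Delta^{1-k}$.
\item[\textnormal{(ii)}] If $a=1$ and $k>\Delta$, then $\max S\geq\frac12\,2^{m^2/\pi^2}\Delta^{1-m}$, where $m:=\lceil k/\Delta\rceil$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $x/y=(an+b)/(an+d)$, then the pair $(an+b,an+d)$ is an integer multiple of the pair $(x,y)/\gcd(x,y)$. Subtracting the coordinates, we obtain
\begin{equation}\label{eq:near}
|x-y|\leq\Delta\gcd(x,y)\qquad(x,y\in S).
\end{equation}

Suppose that $a\geq2$. Put $\epsilon_p:=-1$ for $p\mid a_1$, and $\epsilon_p:=1$ for $p\mid a_2$. By \eqref{eq:factor}, we have
\begin{equation}\label{eq:signs}
\epsilon_pv_p(\rho)\geq v_p(a)\qquad(\rho\in R_{a,b,d},\ p\mid a).
\end{equation}
Fix a prime $p_0\mid a$. By \eqref{eq:signs}, the function $\epsilon_{p_0}v_{p_0}$ is injective on $S$, and we list $S$ as $x_1,\ldots,x_k$ so that it increases. For $i<j$, the inequality \eqref{eq:signs} rules out $x_i/x_j\in R_{a,b,d}$. Hence $x_j/x_i\in R_{a,b,d}$, and so
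\[
\epsilon_p\big(v_p(x_j)-v_p(x_i)\big)\geq v_p(a)\qquad\text{for every }p\mid a.
\]
At each position, the list is therefore split by at least $v_p(a)$ powers of each prime $p\mid a$. Theorem \ref{thm:energy}, with $K=\Delta$ and $w=\log a$, gives (i).

Suppose now that $a=1$ and $k>\Delta$. Let $2^s$ be the largest power of two not exceeding $\Delta$. If $x\neq y$ are elements of $S$ with the same $2$-adic valuation $v$, then \eqref{eq:near} gives $v_2(x-y)\leq v+s$. The odd numbers $x/2^v$ and $y/2^v$ are thus distinct modulo $2^{s+1}$. It follows that each valuation occurs at most $2^s\leq\Delta$ times, so $S$ contains $m\geq2$ elements with distinct $2$-adic valuations. We list these by valuation and apply Theorem \ref{thm:energy}, with $K=\Delta$ and $w=\log2$, to obtain (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:mobius}: Upper bound}

In this section, we construct small cliques, keeping the notation \eqref{eq:normal} and \eqref{eq:factor}. As in \cite{LT24}, we use only ratios of consecutive integers. Suppose that
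\begin{equation}\label{eq:m}
m>|d|,\qquad a_1\mid m,\qquad a_2\mid m+1.
\end{equation}
Then $\Delta m-d=\Delta(m+1)-b$ is a positive multiple of both $a_1$ and $a_2$. Hence $n:=(\Delta m-d)/a$ is a positive integer, and
\begin{equation}\label{eq:n}
an+b=\Delta(m+1),\qquad an+d=\Delta m.
\end{equation}
In particular, $(m+1)/m\in R_{a,b,d}$. Since subsets of cliques are cliques, the upper bound is a consequence of the following statement.

\begin{proposition}\label{prop:upper}
Let $k$ be sufficiently large in terms of $a,b,d$. Then there is a special set $x_1<\cdots<x_k$ with $\log x_k\ll k^3\log k$ such that $m=x_i/(x_j-x_i)$ satisfies \eqref{eq:m} whenever $i<j$.
\end{proposition}

The case $a=1$ is due to Heath-Brown \cite{HB87}, and the plan below should be regarded as an adaptation of his construction. We fix the behavior at small primes, make the differences coprime at large primes, and then translate. The additional point is to order the valuations at the primes dividing $a$. For the second step we need a crude form of Brun's pure sieve.

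\begin{lemma}\label{lem:sieve}
Let $k$ be sufficiently large, and put $Y:=k^{101k}$. Let $\mathcal P$ be a set of at most $k^4$ primes, all greater than $2k$. For each $p\in\mathcal P$, let $\Omega_p$ be a set of at most $k$ residue classes modulo $p$. Then among any $Y$ consecutive integers there is one that lies in none of these classes.
\end{lemma}

\begin{proof}
Put $\alpha_p:=|\Omega_p|/p\leq1/2$. By Mertens' theorem,
\[
\sum_{p\in\mathcal P}\alpha_p\leq k\Big(1+\sum_{k<p\leq k^4}\frac1p\Big)\leq3k,
\]
and so $V:=\prod_{p\in\mathcal P}(1-\alpha_p)\geq e^{-6k}$. Let $E_j$ be the $j$-th elementary symmetric function of the $\alpha_p$, and put $t:=20k$. Then
\[
E_t\leq\frac{(3k)^t}{t!}\leq\Big(\frac{3e}{20}\Big)^{20k}\leq\frac12e^{-6k}.
\]
As $t$ is even, Bonferroni's inequality gives $\sum_{j\leq t}(-1)^jE_j\geq V$.

Given $j$ primes of $\mathcal P$, the number of our $Y$ integers that lie in $\Omega_p$ for each of them differs from $Y\prod\alpha_p$ by at most $k^j$. There are at most $k^{4j}$ choices for these primes. By Bonferroni's inequality again, the number of integers that avoid every $\Omega_p$ is at least
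\[
Y\sum_{j<t}(-1)^jE_j-\sum_{j<t}k^{5j}\geq Y(V-E_t)-k^{5t}\geq\frac12e^{-6k}k^{101k}-k^{100k}.
\]
This is positive for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We may assume that $k\geq a+|d|$. For $p\leq2k$ and $1\leq i\leq k$, define
\[
e_{p,i}:=\begin{cases}
(k-i)v_p(a)&\text{if }p\mid a_1,\\
(i-1)v_p(a)&\text{if }p\mid a_2,\\
\lfloor(i-1)/(p-1)\rfloor&\text{if }p\nmid a.
\end{cases}
\]
Let $u_{p,i}$ be the element of $\{1,\ldots,p-1\}$ congruent to $i$ modulo $p-1$. For each $p$, the pairs $(e_{p,i},u_{p,i})$ with $1\leq i\leq k$ are distinct. Put $e_p:=1+\max_ie_{p,i}$ and $Q:=\prod_{p\leq2k}p^{e_p}$, so that
\[
\log Q\leq k\log a+\sum_{p\leq2k}\Big(1+\frac k{p-1}\Big)\log p\ll k\log k.
\]
Choose $0\leq r_i<Q$ with $r_i\equiv u_{p,i}\,p^{e_{p,i}}\pmod{p^{e_p}}$ for all $p\leq2k$. Any integers $x_i\equiv r_i\pmod Q$ then satisfy
\begin{equation}\label{eq:small}
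v_p(x_i)=e_{p,i},\qquad v_p(x_j-x_i)=\min\{e_{p,i},e_{p,j}\}\qquad(p\leq2k,\ i\neq j).
\end{equation}

Let $Y:=k^{101k}$ and $H:=kQY$, so that $\log H\ll k\log k$. We claim that there are integers
\[
h_j=r_j+Qy_j,\qquad(j-1)Y\leq y_j<jY\qquad(1\leq j\leq k),
\]
such that no prime $p>2k$ divides $h_j-h_i$ for two different pairs $i<j$. Any such choice satisfies $0\leq h_1<\cdots<h_k<H$.

To prove the claim, suppose that $h_1,\ldots,h_{j-1}$ have been chosen. Let $\mathcal P$ be the set of primes $p>2k$ dividing one of their differences. Then $|\mathcal P|\leq k^2\log H\leq k^4$ for large $k$. For $p\in\mathcal P$, let $\Omega_p$ consist of the classes $y$ such that $r_j+Qy\equiv h_i\pmod p$ for some $i<j$. There are at most $k$ such classes, because $p\nmid Q$. Lemma \ref{lem:sieve} provides $y_j$ in the required range such that no $h_j-h_i$ with $i<j$ has a prime factor in $\mathcal P$. Moreover, a prime $p>2k$ dividing both $h_j-h_i$ and $h_j-h_{i'}$, with $i<i'<j$, would divide $h_{i'}-h_i$ and hence lie in $\mathcal P$. This proves the claim.

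For $i<j$, let $D_{ij}$ be the largest divisor of $h_j-h_i$ composed of primes greater than $2k$. The numbers $Q$ and $D_{ij}$ are pairwise coprime. By the Chinese remainder theorem, there is an integer $X$ such that
\[
X\equiv0\pmod Q,\qquad X\equiv-h_i\pmod{D_{ij}}\quad(i<j),\qquad kH\leq X<kH+QH^{k^2}.
\]
Put $x_i:=X+h_i$. Then $x_1<\cdots<x_k$ and $\log x_k\ll k^2\log H\ll k^3\log k$.

Let $i<j$. By \eqref{eq:small}, we have $v_p(x_j-x_i)\leq v_p(x_i)$ for every $p\leq2k$, and $D_{ij}\mid x_i$ by the choice of $X$. Thus $m:=x_i/(x_j-x_i)$ is an integer, and the set is special. Since $x_j-x_i<H$, we have $m>k>|d|$. Finally, \eqref{eq:small} gives
\begin{align*}
v_p(m)&=e_{p,i}-e_{p,j}\geq v_p(a)\qquad(p\mid a_1),\\
v_p(m+1)&=e_{p,j}-e_{p,i}\geq v_p(a)\qquad(p\mid a_2),
\end{align*}
where we used $m+1=x_j/(x_j-x_i)$. Hence \eqref{eq:m} holds. This completes the proof of the proposition, and with it that of Theorem \ref{thm:mobius}.
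\end{proof}

\section{Proof of Corollary \ref{cor:rate}}

In this section, we apply the pigeonhole argument of \cite{LT24} to the cliques just constructed. The quantities $|f_j(an+b)-f_j(an+d)|$ are unaffected by the normalization in Section \ref{sec:lower}, so we continue to assume \eqref{eq:normal}.

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Let $c>0$ be a small constant depending on $a,b,d,r$, and put
\[
L:=\Big\lfloor c\Big(\frac{\log N}{\log\log N}\Big)^{1/(3r)}\Big\rfloor,\qquad k:=L^r+1.
\]
For large $N$, Proposition \ref{prop:upper} gives a special set $x_1<\cdots<x_k$ with $\Delta x_k+|d|\leq N$. Divide $\mathbb S^1$ into $L$ half-open arcs of equal length. Since $k>L^r$, there are indices $i<i'$ such that $f_j(x_i)$ and $f_j(x_{i'})$ lie in the same arc for every $1\leq j\leq r$.

Put $m:=x_i/(x_{i'}-x_i)$, and let $n$ be the positive integer in \eqref{eq:n}. Then $n\leq N$, both $an+b$ and $an+d$ are positive, and their ratio is $x_{i'}/x_i$. By complete multiplicativity,
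\[
|f_j(an+b)-f_j(an+d)|=|f_j(x_{i'})-f_j(x_i)|\leq\frac{2\pi}L\qquad(1\leq j\leq r),
\]
which is the required bound.
\end{proof}

\begin{thebibliography}{DLMS23}

\bibitem[BET90]{BET90} A. Balog, P. Erd\H{o}s, and G. Tenenbaum. \emph{On arithmetic functions involving consecutive divisors}. Analytic Number Theory, Progr. Math. 85, Birkh\"auser, 1990, 77--90.

\bibitem[CMT24]{CMT24} D. Charamaras, A. Mountakis, and K. Tsinas. \emph{On multiplicative recurrence along linear patterns}. arXiv:2412.03504.

\bibitem[DLMS23]{DLMS23} S. Donoso, A. N. Le, J. Moreira, and W. Sun. \emph{Additive averages of multiplicative correlation sequences and applications}. J. Anal. Math. 149 (2023), 719--761.

\bibitem[FP15]{FP15} P. Fili and C. Petsche. \emph{Energy integrals over local fields and global height bounds}. Int. Math. Res. Not. (2015), 1278--1294.

\bibitem[FRL06]{FRL06} C. Favre and J. Rivera-Letelier. \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}. Math. Ann. 335 (2006), 311--361.

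\bibitem[HB84]{HB84} D. R. Heath-Brown. \emph{The divisor function at consecutive integers}. Mathematika 31 (1984), 141--149.

\bibitem[HB87]{HB87} D. R. Heath-Brown. \emph{Consecutive almost-primes}. J. Indian Math. Soc. 52 (1987), 39--49.

\bibitem[Hil91]{Hil91} A. Hildebrand. \emph{On consecutive $k$th power residues, II}. Michigan Math. J. 38 (1991), 241--253.

\bibitem[KM18]{KM18} O. Klurman and A. P. Mangerel. \emph{Rigidity theorems for multiplicative functions}. Math. Ann. 372 (2018), 651--697.

\bibitem[LT24]{LT24} S.-K. Leung and C. T\'afula. \emph{Multiplicative recurrence of M\"obius transformations}. arXiv preprint, 2024.

\bibitem[OEIS]{OEIS} \emph{The On-Line Encyclopedia of Integer Sequences}, entry A213918.

\bibitem[ST97]{ST97} E. B. Saff and V. Totik. \emph{Logarithmic Potentials with External Fields}. Grundlehren Math. Wiss. 316, Springer, 1997.

\end{thebibliography}

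\end{document}
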